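\documentclass[runningheads,a4paper,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{hyperref}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\newcommand{\T}{{\cal T}}
\newcommand{\K}{{\cal K}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\W}{{\cal W}}
\newcommand{\dom}{{\rm dom}}

\begin{document}
\title{General Uniform Interpolation with Fixpoints\\ in Local Theory Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{General Uniform Interpolation with Fixpoints}
\institute{}
\maketitle

\begin{abstract}
Sofronie-Stokkermans proved that general uniform interpolants exist in
extensions of certain convex theories with free function symbols, and that
they cease to exist, as ground formulae, once a function is required to be
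monotone. We show that they exist as fixpoint formulae, given by finitely many
constrained Horn clauses, in every local extension of a distal theory with
quantifier elimination, whichever symbols are eliminated. They are computable
over linear real arithmetic, Presburger arithmetic and real closed fields. We
characterize the base theories over which such interpolants always exist in a
form suited to hierarchical reasoning, and those over which fixpoints are never
needed.
\end{abstract}

\section{Introduction}

This paper is about forgetting function symbols and constants modulo a local
extension $\T=\T_0\cup\K$ of a base theory $\T_0$. Given a ground formula $G$
and a set $E$ of its uninterpreted symbols, one looks for a consequence of $G$
which does not mention $E$ and entails all ground consequences of $G$ that do
not mention $E$. In verification, such a formula gives the best
over-approximation of a set of states in a smaller vocabulary.

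When $E$ consists of constants, these formulae are the covers of Gulwani and
Musuvathi \cite{GM}. Calvanese et al.\ related covers to model completions
\cite{CGGMR21}, transferred them to combinations of convex theories, and showed
that they fail for integer arithmetic with free functions \cite{CGGMR22}. The
model theory of expansions by free symbols goes back to Winkler \cite{Winkler}.

Sofronie-Stokkermans \cite{S25} allowed $E$ to contain function symbols and
called the resulting formulae {\em general uniform interpolants}. She proved
that they exist when $\K=\emptyset$ and $\T_0$ is convex, stably infinite,
equality interpolating and universal, and allows quantifier elimination
\cite[Thm.~10]{S25}. Her further results admit axioms, essentially provided that
these do not link eliminated symbols to retained ones. In addition, either the
constants below retained functions must be kept, or the retained functions must
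obey sort restrictions or be free or definable \cite[Thms.~7, 14, 17]{S25}. Some
restriction is necessary as long as the interpolant has to be ground: with a
single monotone function $f$, it may have to entail $a\le f^n(1)$ for all $n$
\cite[Ex.~3]{S25}. The paper ends with the problem of representing such infinite
sets finitely. It points to description logics, where fixpoint operators serve
this purpose (see \cite{JKK} for a survey and \cite{DH} for the modal case).

We solve this problem for local extensions. Our interpolants are finite sets of
constrained Horn clauses, a standard form of fixpoint definition in verification
\cite{BGMR}. The contributions are the following.
\begin{itemize}
\item If the base theory is distal and allows quantifier elimination, then
Horn interpolants exist for {\em every} local extension, {\em every} ground
formula and {\em every} set $E$. Convexity, equality interpolation, separation of
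the axioms and sort restrictions are not needed. The interpolants are computable
over linear real arithmetic, Presburger arithmetic, real closed fields and total
orders.
\item These interpolants are {\em hierarchical}: both entailments required of
them reduce to ground problems. Our main result, Theorem~\ref{main}, characterizes
among all theories those whose local extensions always have hierarchical Horn
interpolants.
\item Universal first-order interpolants always suffice precisely in the absence
of the finite cover property. Over such base theories, a local extension has
ground general uniform interpolants if and only if it has general ground
interpolation (Section~\ref{nofix}).
\item Quantifier elimination in the base theory does not guarantee Horn
interpolants of any kind. For finitely axiomatized universal relational theories
with a model completion, they always exist if and only if the completion is NIP
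(Section~\ref{limits}).
\end{itemize}
If a ground interpolant exists, as in the theorems of \cite{S25}, then every
Horn interpolant is equivalent to it. Those theorems remain of independent
interest, since they produce ground formulae and do not assume NIP.

The main step is to show that an inconsistent set of instances of a formula,
however large, can be refuted with formulae of bounded size. The link between such
refutations, Horn programs and pebble games is known from constraint satisfaction
\cite{FV,BD,AD}. We combine it with an exchange argument which Chen, Cheng and
Tang \cite{CCT} introduced in learning theory, and with the method behind the
$(p,q)$-theorem \cite{AK,Mat}.

\smallskip\noindent{\em Organization.} Section~\ref{prelim} fixes terminology and
Section~\ref{horn} states the main theorem. Section~\ref{width} studies refutations
in the base theory, and Section~\ref{ext} transfers the results to extensions.
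Section~\ref{limits} contains counterexamples and Section~\ref{concl} concludes.

\section{Preliminaries}\label{prelim}

Signatures are countable and one-sorted (but see Remark~\ref{sorts}). We count
$\top$ and $\bot$ as formulae and identify $\neg\neg\chi$ with $\chi$.
Quantifier elimination does not introduce new free variables.

\subsection{Logical Theories}

Two theories are {\em co-theories} if every model of either embeds into a model of
the other; equivalently, they have the same universal consequences. A theory has
at most one co-theory with quantifier elimination, up to equivalence, and it has
one if and only if every existential formula has a cover. This is the result of
\cite{CGGMR21} on model completions, applied to the universal part of the theory.

Let $X$ be a finite set of formulae $\chi(\bar x,\bar y)$ with common
{\em unknowns} $\bar x$; the {\em parameter variables} $\bar y$ may vary. An
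{\em $X$-instance over} a subset $B$ of a structure $\M$ is a formula
$\chi(\bar x,\bar b)$ with $\chi\in X$ and $\bar b$ from $B$. A {\em solution} of a
set of instances is a tuple from $\M$ satisfying all of them. Implication between
instances is understood in $\M$. A set of instances is {\em $k$-consistent} if every
subset with at most $k$ members has a solution. We use three standard properties of
a theory. In each, the data are chosen uniformly for all models.

\smallskip\noindent{\bf NIP.} For every $X$ there is $d$ such that no $d+1$
$X$-instances can take all $2^{d+1}$ combinations of truth values.

\smallskip\noindent{\bf No finite cover property (nfcp).} For every $X$ there is $k$
such that every finite $k$-consistent set of $X$-instances has a solution. Infinite
sets, infinite vector spaces over a fixed field, and algebraically closed fields of
fixed characteristic have nfcp \cite{Keisler}.

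\smallskip\noindent{\bf Distality.} For every $X$ there is a finite set $\Theta$ of
formulae with the following property. For every finite $B$, every tuple $\bar a$
satisfies some $\Theta$-instance over $B$ on whose solutions each $X$-instance over
$B$ has constant truth value. For complete theories this is equivalent to the usual
definition \cite[Thm.~21]{CS}. O-minimal theories, Presburger arithmetic and the
$p$-adic fields are distal \cite[Sect.~2]{CGS}. Distality implies NIP, because the
number of $\Theta$-instances is polynomial in $|B|$.

\subsection{Local Theory Extensions}

Let $\T_0$ have signature $\Pi_0$. Let $\Sigma$ be a set of {\em extension symbols}
(new function symbols of positive arity) and $C$ an infinite set of further
constants. An {\em extension term} is a term whose root is in $\Sigma$. As in
\cite{S25}, $\K$ denotes a finite set of flat and linear clauses in which every
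variable occurs below an extension symbol. Thus the distinct extension terms of a
clause are $f_1(\bar y_1),\dots,f_n(\bar y_n)$, where $\bar y_1,\dots,\bar y_n$ list
the variables of the clause without repetition.

For a ground formula $G$, let $\K[G]$ be the set of instances of $\K$ all of whose
extension terms occur in $G$. We call $\T=\T_0\cup\K$ a {\em local extension}
\cite{S05} if $\T\cup\{G\}$ is satisfiable whenever $\T_0\cup\K[G]\cup\{G\}$ is. Free
functions, and monotone functions over total orders, are examples; more are
listed in \cite[Sect.~2.2]{S25}.

\subsection{Combinatorial Tools}

A {\em partial assignment} on a finite set $V$ of propositional variables is a set of
literals with no complementary pair. A {\em $w$-system} is a nonempty family $\W$ of
partial assignments of size at most $w$ which is closed under subsets, and in which
every member of size less than $w$ can be extended to any given variable. Hence every
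member extends, within $\W$, to any larger domain of size at most $w$. The system
{\em shatters} $Z\subseteq V$ if it contains all assignments with domain $Z$.

\begin{fact}[\cite{BW,AD}]\label{hard}
For every $w$ there are an unsatisfiable CNF $\Phi$, with three distinct variables in
each clause, and a $w$-system on its variables no member of which falsifies a clause
of $\Phi$.
\end{fact}

\begin{fact}[\cite{HW}]\label{net}
There is a computable function $N\ge 1$ with the following property. If a family of
subsets of a finite set has VC-dimension at most $d$, then for every probability
measure some set of at most $N(d)$ points meets all members of measure at least $1/2$.
\end{fact}

\begin{fact}[{\cite[Lemma 2.7]{Guide}}]\label{alt}
If a theory is not NIP, then there are a formula $\chi$, a model $\M$, a tuple $\bar a$
and an indiscernible sequence $(\bar b_i)_{i\in\mathbb N}$ in $\M$ such that
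$\chi(\bar a,\bar b_i)$ holds exactly for odd $i$.
\end{fact}

\section{Horn interpolants}\label{horn}

A {\em Horn formula} has the form $\exists\bar P\,H$, where $\bar P$ are auxiliary
predicates and $H$ is a finite set of universally closed clauses
\[
\gamma(\bar z)\wedge P_1(\bar z_1)\wedge\dots\wedge P_m(\bar z_m)\rightarrow P_0(\bar z_0)
\quad\text{or}\quad
\gamma(\bar z)\wedge P_1(\bar z_1)\wedge\dots\wedge P_m(\bar z_m)\rightarrow\bot .
\]
Here $m\ge0$, the $\bar z_i$ are tuples of variables from $\bar z$, and the
{\em constraint} $\gamma$ is a quantifier-free formula over $\Pi_0\cup\Sigma\cup C$.
A Horn formula holds in a structure if and only if the least fixpoint of the clauses
of the first kind satisfies those of the second. Horn formulae are preserved under
substructures. Those without auxiliary predicates are the universal sentences, which
include the ground formulae.

Let $G$ be a ground formula and $E$ a set of extension symbols and constants from $C$
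occurring in $G$. Symbols outside $E$ are {\em retained}. A {\em residue} is a ground
formula $\theta$ without symbols from $E$ such that $G\models_\T\theta$. For any ground
$\theta$, let $S(\theta)$ consist of the retained $C$-constants of $G$, the extension
terms of $\theta$, and the arguments of these terms. Let $H[\theta]$ be the finite set of
instances of $H$ in which the variables are replaced by members of $S(\theta)$.

\begin{definition}\label{def}
A {\em Horn interpolant} of $G$ w.r.t.\ $E$ is a Horn formula $\psi=\exists\bar P\,H$,
containing no symbol from $E$ and no $C$-constant outside $G$, such that
\begin{itemize}
\item[(1)] $G\models_\T\psi$, and
\item[(2)] $\psi\models_\T\theta$ for every residue $\theta$.
\end{itemize}
It is {\em hierarchical} if the following stronger conditions hold, where $\bar g$
lists the subterms of $G$.
\begin{itemize}
\item[(H1)] There are quantifier-free $\Pi_0$-formulae $\pi_P$ such that replacing
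each $P(\bar z)$ by $\pi_P(\bar g,\bar z)$ turns the clauses of $H$ into consequences
of $\T\cup\{G\}$.
\item[(H2)] $H[\theta]\models_\T\theta$ for every residue $\theta$.
\end{itemize}
\end{definition}
Conditions (1) and (2) are those of \cite{S25}. Condition (H1) asks for a symbolic
solution of the clauses, as is customary in verification. Condition (H2) is a locality
property of $H$; for fixed $H$, the size of $H[\theta]$ is polynomial in that of $\theta$.

The semantic characterization in \cite[Thm.~6]{S25} carries over with the same argument.

\begin{lemma}\label{unique}
A Horn interpolant $\psi$ holds in a model $\A$ of $\T$ if and only if the reduct of $\A$
to the retained symbols embeds into the reduct of a model of $\T\cup\{G\}$. In particular,
all Horn interpolants of $G$ w.r.t.\ $E$ are $\T$-equivalent.
\end{lemma}
\begin{proof}
If there is such an embedding, $\psi$ holds in $\A$ by (1) and preservation under
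substructures. If there is none, some finite conjunction from the diagram of the reduct
is inconsistent with $\T\cup\{G\}$. Its negation is a residue, so $\psi$ fails in $\A$
by (2). \qed
\end{proof}
Thus a Horn interpolant expresses exactly the joint content of all residues. Quantifying
existentially over the eliminated constants does not achieve this, as the witnesses may
exist only in an extension of the model.

The following property weakens nfcp by testing only sets of instances which are complete.

\begin{definition}
A {\em $\Delta$-assignment} over $B$ is a set $p$ consisting of exactly one of $v,\neg v$
for each $\Delta$-instance $v$ over $B$. For $X\subseteq\Delta$, let $p|X$ be the part of
$p$ which concerns $X$-instances. A theory has {\em locally checkable types} if for every
finite $X$ there are a finite $\Delta\supseteq X$ and $k\ge1$ such that, in every model,
$p|X$ has a solution whenever $p$ is a $k$-consistent $\Delta$-assignment over a finite set.
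\end{definition}

\begin{theorem}\label{main}
For every theory $\T_0$ the following are equivalent.
\begin{itemize}
\item[(a)] In every local extension of $\T_0$, every ground formula has a hierarchical Horn
interpolant w.r.t.\ every set $E$.
\item[(b)] $\T_0$ has a co-theory $\T_0^*$ which allows quantifier elimination, is NIP and
has locally checkable types.
\end{itemize}
Condition (b) holds whenever $\T_0$ has a distal co-theory with quantifier elimination.
If this co-theory is also decidable, the interpolant can be computed from $\K$, $G$ and $E$.
\end{theorem}
The last statement applies to linear rational and real arithmetic, real closed fields,
total orders, Presburger arithmetic with divisibility predicates, and the $p$-adic fields
with power predicates. The proof occupies Sections~\ref{width}, \ref{suff} and \ref{nec}.

\section{Refutations of bounded width}\label{width}

\begin{definition}
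Let $F$ be a finite set of $X$-instances in $\M$, and let $\Lambda\supseteq X\cup\{\bot\}$
be finite. A {\em $\Lambda$-derivation} from $F$ is a sequence of $\Lambda$-instances over
the parameters of $F$, each of which belongs to $F$ or is implied by two earlier ones
(possibly equal). A {\em $\Lambda$-refutation} is a $\Lambda$-derivation ending in $\bot$. A
theory has {\em bounded width} if for every $X$ there is $\Lambda$ such that, in every model,
each finite set of $X$-instances without a solution has a $\Lambda$-refutation.
\end{definition}

\subsection{A Characterization}

The next lemma adapts the argument of Chen, Cheng and Tang \cite{CCT}. They restrict a
class of total assignments so as to make it as small as possible. Here no total assignment
is available at the outset, and we maximize the number of forced literals instead.

\begin{lemma}\label{vc}
Let $d\ge0$, $k\ge1$ and $w=k+d2^{d+2}$. If a $w$-system $\W$ shatters no set of size $d+1$,
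then there is a total assignment all of whose subsets of size at most $k$ belong to $\W$.
\end{lemma}
\begin{proof}
We use induction on $d$. If $d=0$, each variable has exactly one value which occurs in $\W$.
Every set of at most $k$ variables is the domain of a member of $\W$, so these values form
the required assignment.

Let $d\ge1$, $m=d2^d$ and $w'=k+(d-1)2^{d+1}$. Note that $w\ge w'+2m$. Say that $h\in\W$
with $|h|\le m$ {\em forces} a literal $\ell$ if $h\cup\{\neg\ell\}\notin\W$. Then $h$ forces
its own members, and every extension of $h$ in $\W$ which is defined at the variable of a
forced literal contains that literal. Choose $h\in\W$ with $|h|\le m$ forcing as many literals
as possible, and put
\[
\W'=\{g\mid |g|\le w',\ g\cup h\in\W\}\subseteq\W .
\]
This is a $w'$-system. By induction it suffices to show that it shatters no set of size $d$.

Suppose that $\W'$ shatters $Z$, where $|Z|=d$. Then $h\cup z\in\W$ for every assignment $z$
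on $Z$. So $h$ forces no literal on $Z$, and $Z$ is disjoint from $\dom(h)$. Let $\ell\in h$
have variable $v$. The set $Z\cup\{v\}$ is not shattered by $\W$, while $z\cup\{\ell\}\in\W$
for every $z$. Hence there is an assignment $z_\ell$ on $Z$ with
$z_\ell\cup\{\neg\ell\}\notin\W$.

If $|h|\le m-d$, take any $z$ and let $h_0=\emptyset$. Otherwise $|h|>(d-1)2^d$, and we can
take $z$ such that $h_0=\{\ell\in h\mid z_\ell=z\}$ has at least $d$ elements. In both cases
$h'=(h\setminus h_0)\cup z$ belongs to $\W$, has size at most $m$, and forces every literal
of $h\cup z$.

Moreover, $h'$ forces every literal $\ell$ forced by $h$. Otherwise $h'\cup\{\neg\ell\}\in\W$.
Since $2m+1\le w$, this assignment can be extended in $\W$ so that it is defined on $\dom(h)$.
The extension contains $h$, which gives $h\cup\{\neg\ell\}\in\W$, a contradiction. So $h'$
forces strictly more literals than $h$, contrary to the choice of $h$. \qed
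\end{proof}

\begin{theorem}\label{char}
A theory has bounded width if and only if it is NIP and has locally checkable types.
\end{theorem}
\begin{proof}
{\em Sufficiency.} Given $X$, take $\Delta$ and $k$ from local checkability and the NIP bound
$d$ for $\Delta$. Put $w=k+d2^{d+2}$. Let $\Lambda$ consist of the disjunctions of at most $w$
formulae from $\Delta\cup\neg\Delta$, with disjoint parameter variables. Let $F\neq\emptyset$
be a finite set of $X$-instances with no $\Lambda$-refutation. We show that $F$ has a solution.

Let $V$ be the set of $\Delta$-instances over the parameters of $F$. For a partial assignment
$h$ on $V$ with $|h|\le w$, let $c_h=\bigvee_{\ell\in h}\neg\ell$. Let $\W$ consist of those $h$
for which $c_h$ is not derivable from $F$. We have $\emptyset\in\W$, as $c_\emptyset=\bot$.
Furthermore, $c_g$ implies $c_h$ for $g\subseteq h$, and $c_{h\cup\{v\}}$ and
$c_{h\cup\{\neg v\}}$ together imply $c_h$. So $\W$ is a $w$-system.

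Every $h\in\W$ has a solution, since otherwise $c_h$ would be valid and thus derivable.
Therefore $\W$ shatters no set of size $d+1$. By Lemma~\ref{vc} there is a $\Delta$-assignment
$p$ whose subsets of size at most $k$ lie in $\W$. It is $k$-consistent. It contains $F$, because
$\{\neg v\}\notin\W$ for $v\in F$. Thus $p|X$, and with it $F$, has a solution.

\smallskip\noindent{\em Bounded width implies local checkability.} Take $\Lambda$ for
$X\cup\neg X$, and let $\Delta=\Lambda$ and $k=3$. If $p$ is a $3$-consistent $\Delta$-assignment,
then by induction it contains every instance derivable from $p|X$. As $\bot\notin p$, the set
$p|X$ has a solution.

\smallskip\noindent{\em Bounded width implies NIP.} Otherwise take $\chi,\M,\bar a,(\bar b_i)$
from Fact~\ref{alt}. Let $X_\chi$ consist of the eight formulae
\[
\pm\chi(\bar x,\bar y^1)\vee\pm\chi(\bar x,\bar y^2)\vee\pm\chi(\bar x,\bar y^3).
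\]
Take $\Lambda$ for $X_\chi$, and let $l\ge3$ bound the number of parameter variables of its
members. Take $\Phi$ and $\W$ from Fact~\ref{hard} for $w=3l$, with variables $1,\dots,n$.
Replacing each variable $i$ in $\Phi$ by $\chi(\bar x,\bar b_{2i})$ gives a set $F$ of
$X_\chi$-instances without a solution. Fix a $\Lambda$-refutation of $F$.

For $\sigma\in\{0,1\}^n$, indiscernibility provides a tuple $\bar a_\sigma$ which satisfies the
same $\Lambda$-instances over $(\bar b_{2i})_{i\le n}$ as $\bar a$ does over
$(\bar b_{2i+\sigma(i)})_{i\le n}$. For a line $\lambda$ of the refutation, the truth value of
$\lambda(\bar a_\sigma)$ therefore depends only on the restriction of $\sigma$ to a set
$I_\lambda$ of at most $l$ variables. For $\lambda\in F$ it is the value of the corresponding
clause of $\Phi$, and we let $I_\lambda$ be the set of variables of that clause.

We claim that every $h\in\W$ with domain $I_\lambda$ gives $\lambda$ the value true. For
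$\lambda\in F$ this holds by the choice of $\W$. If $\lambda$ is implied by $\mu$ and $\nu$, extend
$h$ in $\W$ to $I_\lambda\cup I_\mu\cup I_\nu$, and then arbitrarily to a total $\sigma$. By
induction $\bar a_\sigma$ satisfies $\mu$ and $\nu$, hence $\lambda$. For $\lambda=\bot$ the claim
is absurd. \qed
\end{proof}

\subsection{Distal Theories}

Simon \cite[Thm.~8.3]{Rank1} proved that distal finitely homogeneous structures are finitely
axiomatizable. The next result is in the same spirit, but needs no homogeneity. Its proof uses
the combination of nets and duality from \cite{AK,Mat}, which was applied to NIP theories in
\cite{CS}.

\begin{theorem}\label{distal}
Every distal theory has locally checkable types, and hence bounded width. If it is decidable,
a suitable $\Lambda$ can be computed from $X$.
\end{theorem}
\begin{proof}
Take $\Theta$ for $X$. Consider the relation ``$u$ implies $\ell$'' between $\Theta$-instances $u$
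and $(X\cup\neg X)$-instances $\ell$. It is defined by finitely many formulae. By NIP and the
Sauer--Shelah lemma, some $d$ bounds its VC-dimension in both directions, in all models. Let
$n=N(d)$, and let $m$ bound the number of parameter variables in members of $X$. Choose
$k\ge\max(2,n)$ at least as large as the number of $\Theta$-instances over a set of $mn$ elements.
Put $\Delta=X\cup\Theta$.

Let $p$ be a $k$-consistent $\Delta$-assignment over a finite set. Let $L=p|X$, which we may assume
nonempty, and let $U$ be the set of $\Theta$-instances which belong to $p$.

\smallskip\noindent{\em Claim. If $L'\subseteq L$ and $|L'|\le n$, then some $u\in U$ implies all
members of $L'$.} Consider the $\Theta$-instances over the parameters of $L'$ on which every member of
$L'$ has constant truth value. There are at most $k$ of them, and every tuple satisfies one. By
$k$-consistency $p$ cannot contain all their negations, so one of them, $u$, is in $U$. For
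$\ell\in L'$ the set $\{u,\ell\}$ has a solution, so $u$ implies $\ell$. This proves the claim.

\smallskip
Given a probability measure on $L$, apply Fact~\ref{net} to the sets
$\{\ell\in L\mid u\text{ does not imply }\ell\}$, $u\in U$, and then apply the claim to the resulting
set $L'$. We obtain some $u\in U$ which implies a subset of $L$ of measure greater than $1/2$. By the
minimax theorem there is a probability measure on $U$ for which each set
$\{u\in U\mid u\text{ implies }\ell\}$, $\ell\in L$, has measure at least $1/2$. By Fact~\ref{net}
again, there are $u_1,\dots,u_n\in U$ such that every $\ell\in L$ is implied by some $u_i$. Since
$k\ge n$, the $u_i$ have a common solution, and this is a solution of $L$.

Bounded width follows from Theorem~\ref{char}. The argument used only two properties of the pair
$(\Theta,d)$: the bound on the VC-dimensions, and the defining property of $\Theta$ for sets of at
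most $mN(d)$ parameters. Together they are expressed by one first-order sentence. If the theory is
decidable, we can thus find a suitable pair by enumeration. The NIP bound for $\Delta$ is found in
the same way, and the proof of Theorem~\ref{char} then gives $\Lambda$. \qed
\end{proof}

\section{General uniform interpolation in theory extensions}\label{ext}

By Theorems~\ref{char} and \ref{distal}, it remains to show that condition (a) of
Theorem~\ref{main} is equivalent to the existence of a co-theory with quantifier elimination
and bounded width, and that the construction is effective in $\Lambda$.

\subsection{(I) Constructing the Interpolant}\label{suff}

Fix a local extension $\T=\T_0\cup\K$, a ground formula $G$ and a set $E$. Let $\bar g$ list the
subterms of $G$, and let $\bar x$ consist of one variable $x_t$ for each subterm $t$. We define
finitely many pairs $(\gamma_j(\bar y),\chi_j(\bar x,\bar y))$, in which $\chi_j$ is a
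quantifier-free $\Pi_0$-formula and the {\em guard} $\gamma_j$ contains only retained symbols.
\begin{itemize}
\item[(i)] One pair has the guard $\bar y\approx\bar c$, where $\bar c$ lists the retained
$C$-constants of $G$. Its formula $\chi_j$ is the conjunction of $G$, with every argument $t$ of
an atom replaced by $x_t$; of the equations $x_{c_i}\approx y_i$; and of the equations
$x_t\approx h(x_{t_1},\dots,x_{t_n})$ for the subterms $t=h(t_1,\dots,t_n)$ of $G$ with $h$ in $\Pi_0$.
\item[(ii)] Let $D$ be a clause of $\K$, or the congruence axiom
$\bar y\approx\bar y'\rightarrow f(\bar y)\approx f(\bar y')$ for an extension symbol $f$ of $G$.
Let $f_1(\bar y_1),\dots,f_n(\bar y_n)$ be its extension terms. Choose a nonempty set
$I\subseteq\{1,\dots,n\}$ such that $f_i$ is retained for all $i\notin I$, and for each $i\in I$
choose a subterm $f_i(\bar t_i)$ of $G$. For $i\in I$, replace $f_i(\bar y_i)$ in $D$ by
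$x_{f_i(\bar t_i)}$ and $\bar y_i$ by the variables for $\bar t_i$. For $i\notin I$, replace
$f_i(\bar y_i)$ by a new parameter variable $u_i$. The result is $\chi_j$, and its guard is
$\bigwedge_{i\notin I}u_i\approx f_i(\bar y_i)$. Every such choice contributes one pair.
\end{itemize}
By construction,
\begin{equation}\label{sound}
G\models_\T\forall\bar y\,\bigl(\gamma_j(\bar y)\rightarrow\chi_j(\bar g,\bar y)\bigr)
\quad\text{for all }j.
\end{equation}

\begin{lemma}\label{reduce}
Let $\theta$ be a ground formula without symbols from $E$, and let $\A$ be a model of $\T$ in which
$\theta$ is false. Let $B$ be the set of values of $S(\theta)$ in $\A$, and
\[
F=\{\chi_j(\bar x,\bar b)\mid \bar b\text{ from }B,\ \A\models\gamma_j(\bar b)\}.
\]
If $F$ has a solution in some model $\N$ of $\T_0$ which extends the $\Pi_0$-reduct of $\A$, then
$\theta$ is not a residue.
\end{lemma}
\begin{proof}
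Let $(a_t)_t$ be a solution. We expand $\N$. Retained constants are interpreted as in $\A$, and a
constant $e\in E$ as $a_e$. For each extension term $t=f(t_1,\dots,t_n)$ of $G$ put
$f(a_{t_1},\dots,a_{t_n})=a_t$. For each extension term $f(\bar s)$ of $\theta$ put
$f(\bar s^\A)=f(\bar s)^\A$. Two prescriptions coming from $\theta$ agree because they hold in $\A$.
All other pairs of prescriptions agree by the members of $F$ obtained from congruence axioms. The
remaining function values are arbitrary.

By induction on terms, using (i), every subterm $t$ of $G$ has the value $a_t$, and every subterm of
$\theta$ has its value in $\A$. So $G\wedge\neg\theta$ holds. Now consider a clause of
$\K[G\wedge\neg\theta]$. If none of its extension terms occurs in $G$, it is true because
$\A\models\K$. Otherwise let $I$ index those which occur in $G$. The others occur in $\theta$, so
their symbols are retained and their arguments and values lie in $B$. The truth of the clause is then
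asserted by a member of $F$ of type (ii). Hence $\T_0\cup\K[G\wedge\neg\theta]\cup\{G\wedge\neg\theta\}$
is satisfiable, and by locality $G\not\models_\T\theta$. \qed
\end{proof}

\begin{algorithm}[t]
\caption{Computing a Horn interpolant}\label{alg}
{\bf Input:} a local extension $\T_0\cup\K$, a ground formula $G$, a set $E$ of its symbols.
\begin{description}
\item[Step 1] Form the pairs $(\gamma_j,\chi_j)$, and let $X$ be the set of the $\chi_j$.
\item[Step 2] Choose $\Lambda$ for $X$ by bounded width of $\T_0^*$, with all members quantifier-free.
\item[Step 3] For all $\lambda,\mu,\nu\in\Lambda$, find a quantifier-free formula
$\iota_{\lambda\mu\nu}(\bar u,\bar v,\bar z)$ which is equivalent in $\T_0^*$ to
$\forall\bar x\,(\lambda(\bar x,\bar u)\wedge\mu(\bar x,\bar v)\rightarrow\nu(\bar x,\bar z))$.
\item[Step 4] Introduce a predicate $P_\lambda$ for each $\lambda\in\Lambda$. Return $\exists\bar P\,H$,
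where $H$ consists of all clauses
\[
\gamma_j(\bar y)\rightarrow P_{\chi_j}(\bar y),\qquad
\iota_{\lambda\mu\nu}(\bar u,\bar v,\bar z)\wedge P_\lambda(\bar u)\wedge P_\mu(\bar v)\rightarrow P_\nu(\bar z),
\qquad P_\bot\rightarrow\bot .
\]
\end{description}
\end{algorithm}

\begin{theorem}\label{construct}
If $\T_0$ has a co-theory $\T_0^*$ with quantifier elimination and bounded width, then
Algorithm~\ref{alg} returns a hierarchical Horn interpolant of $G$ w.r.t.\ $E$. Each extension symbol
in it occurs in $G$, or shares a clause of $\K$ with an extension symbol of $G$.
\end{theorem}
\begin{proof}
The statement on symbols holds because $I\neq\emptyset$ in (ii).

(H1) Replace $P_\lambda(\bar z)$ by $\lambda(\bar g,\bar z)$. The clauses of the first group become the
formulae in (\ref{sound}). Those of the second group become instances of universal consequences of
$\T_0^*$, hence of $\T_0$. The last clause becomes trivial.

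(H2) Let $\theta$ be free of $E$, and let $\A$ be a model of $\T\cup H[\theta]$ in which $\theta$ is false.
Embed its $\Pi_0$-reduct into a model $\M$ of $\T_0^*$, and $\M$ into a model $\N$ of $\T_0$. Let $B$ and
$F$ be as in Lemma~\ref{reduce}. If $F$ had no solution in $\M$, it would have a $\Lambda$-refutation
with parameters in $B$. By induction, $H[\theta]$ would make $P_\lambda(\bar b)$ true in $\A$ for every line
$\lambda(\bar x,\bar b)$, contradicting the last clause. So $F$ has a solution in $\M$, hence in $\N$.
By Lemma~\ref{reduce}, $\theta$ is not a residue. \qed
\end{proof}
If $\T_0^*$ is decidable, its quantifier elimination is effective. If it is also distal, Step~2 is
effective by Theorem~\ref{distal}.

\begin{remark}\label{sorts}
The construction, Theorem~\ref{distal} and the sufficiency part of Theorem~\ref{char} do not use the
assumption of a single sort. The construction also applies to the union of two theories on disjoint
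sorts which both satisfy (b), as in \cite[Ex.~5]{S25}. Indeed, every formula of the union is a Boolean
combination of formulae of the components. This preserves NIP. For local checkability, add to $X$ the
two sets $\Delta$ for these component formulae, and take $k$ large.
\end{remark}

In concrete cases much smaller sets of clauses are often enough.

\begin{example}
Extend linear real arithmetic with a monotone function $f$. Let
$G=(a\le e\wedge e\le c\wedge e\le f(e))$ and $E=\{e\}$, a variant of \cite[Ex.~3]{S25}. Let $H$ be
\[
y\approx c\rightarrow P(y),\qquad
y\le z\wedge u\approx f(z)\wedge P(y)\rightarrow P(u),\qquad
y<a\wedge P(y)\rightarrow\bot .
\]
For (H1), read $P(y)$ as $e\le y$. For (H2), let $m$ be the least element of $B$ in $P$. Then
$a\le m\le c$, and $f(z)\ge m$ whenever $z\ge m$ and $z,f(z)\in B$. Give $e$ the value $m$, and give
$f(e)$ the maximum of $m$ and of all $f(z)$ with $z\le m$ and $z,f(z)\in B$. This solves the set $F$ of
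Lemma~\ref{reduce}. The interpolant says that $a\le f^n(c)$ for all $n\ge0$.
\end{example}

\begin{example}
Extend Presburger arithmetic with a free function $f$. Let $G=(0\le e\wedge e\le c\wedge f(e)\approx0)$
and $E=\{e\}$. Formulae of this kind have no cover \cite{CGGMR22}. Let $H$ be
\begin{align*}
&c<0\rightarrow\bot, && y\approx0\wedge f(y)\not\approx0\rightarrow P(y),\\
&c\le y\wedge P(y)\rightarrow\bot, && z\approx y+1\wedge f(z)\not\approx0\wedge P(y)\rightarrow P(z).
\end{align*}
For (H1), read $P(y)$ as $y<e$. For (H2), give $e$ the least natural number $m$ such that $m\notin B$ or
$f(m)=0$, and give $f(e)$ the value $0$. The clauses ensure $m\le c$, so this solves $F$.
\end{example}

\subsection{(II) Necessity of the Conditions}\label{nec}

Assume that $\T_0$ has a co-theory $\T_0^*$ with quantifier elimination. Let $X=\{\chi_1,\dots,\chi_s\}$
consist of quantifier-free formulae. By adding dummy variables, we may assume that all tuples of unknowns
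and of parameter variables are nonempty. Let $\T_X$ be the extension of $\T_0$ by functions
$q,r_1,\dots,r_s$ and the clause forms of
\[
q(\bar x)\not\approx x_1\wedge r_j(\bar y)\not\approx y_1\rightarrow\chi_j(\bar x,\bar y)\qquad(1\le j\le s).
\]
This extension is local. Indeed, in a model of $\T_0$, of a ground formula and of the associated instances,
we can redefine $q$ and $r_j$ to return their first argument wherever they are not applied in that formula;
all axioms then hold. Let $G_X$ be $q(\bar e)\not\approx e_1$, and let $E$ consist of $q$ and $\bar e$.

Let $F$ be a finite set of $X$-instances in $\M\models\T_0^*$ without a solution, and let $B$ be its set of
parameters. If $|B|\le1$, then $|F|\le s$; this case will be trivial. Otherwise fix distinct $o_0,o_1\in B$,
and put $o(o_0)=o_1$ and $o(a)=o_0$ for $a\neq o_0$. Embed $\M$ into a model $\N$ of $\T_0$. For
$F'\subseteq F$, let $\A_{F'}$ be the expansion of $\N$ in which $r_j(\bar b)=o(b_1)$ for
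$\chi_j(\bar x,\bar b)\in F'$, while $q$ and the $r_j$ return their first argument everywhere else. This is a
model of $\T_X$. If $\bar a$ is a solution of $F'$ in $\M$, obtain $\A_{F',\bar a}$ from $\A_{F'}$ by setting
$q(\bar a)=o(a_1)$ and $\bar e=\bar a$. This is a model of $\T_X\cup\{G_X\}$. We make two observations.
\begin{itemize}
\item[(O1)] {\em Some residue $\theta_F$ is false in $\A_F$, and the values of $S(\theta_F)$ lie in $B$.}
Name the elements of $B$ by new constants, and let $\xi$ be a quantifier-free formula equivalent in $\T_0^*$ to
$\neg\exists\bar x\bigwedge F$. Let $\theta_F$ be the negation of the conjunction of $\xi$ and all
$r_j(\bar b)\not\approx b_1$ with $\chi_j(\bar x,\bar b)\in F$. It is a residue because
$\xi\rightarrow\neg\bigwedge F$, read universally, holds in $\T_0^*$ and hence in $\T_0$.
\item[(O2)] {\em Let $\gamma$ be a quantifier-free formula without symbols from $E$, with at most $t$ occurrences
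of extension symbols, and let $\A_F\models\gamma(\bar b)$. Then there is $F'\subseteq F$ with $|F'|\le t$ such
that $\A_{F',\bar a}\models\gamma(\bar b)$ for all solutions $\bar a$ of $F'$.} Let $F'$ consist of those
$\chi_j(\bar x,\bar b')\in F$ for which $r_j$ is applied to $\bar b'$ in the evaluation of $\gamma(\bar b)$.
\end{itemize}

\begin{theorem}\label{necessity}
If $\T_0$ satisfies condition (a) of Theorem~\ref{main}, then it has a co-theory with quantifier elimination
and bounded width.
\end{theorem}
\begin{proof}
First apply (a) with $\Sigma=\K=\emptyset$. Then $H[\theta]$ is a set $H_0$ of ground clauses which does not
depend on $\theta$, and its auxiliary predicates are applied only to retained constants of $G$. Taking the
disjunction over the truth values of these finitely many atoms, subject to congruence, we see that
$\exists\bar P\,H_0$ is equivalent to a ground formula. By (1) and (H2) this formula is a cover of $G$. So
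$\T_0$ has a co-theory $\T_0^*$ with quantifier elimination.

Given $X$, let $\exists\bar P\,H$ be a hierarchical Horn interpolant of $G_X$ in $\T_X$. Let its clauses have at
most $t$ occurrences of extension symbols and at most $m$ premises $P_i(\bar z_i)$. The formulae in (H1) have the
form $\pi_P(\bar e,q(\bar e),\bar z)$. Let $\lambda_P(\bar x,\bar z,o_0,o_1)$ be a $\Pi_0$-formula expressing
$\pi_P(\bar x,o(x_1),\bar z)$ by case distinction. Let $\Lambda$ consist of $\bot$ and the conjunctions of at most
$s+t+m$ formulae from $X$ and among the $\lambda_P$. If $|B|\le1$, then $F$ is refuted by forming its conjunction.

Let $|B|\ge2$. By (O1) and (H2), no interpretation of $\bar P$ in $\A_F$ satisfies $H[\theta_F]$. So $\bot$ can be
derived by forward chaining from instances of $H$ over $B$ whose constraints are true in $\A_F$. Consider an
instance used in this derivation, with premises $P_i(\bar b_i)$ and conclusion $P_0(\bar b_0)$, and take $F'$ from
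(O2) for its constraint. By (H1), applied in the models $\A_{F',\bar a}$, the set
\[
F'\cup\{\lambda_{P_i}(\bar x,\bar b_i,o_0,o_1)\mid i\ge1\}
\]
implies $\lambda_{P_0}(\bar x,\bar b_0,o_0,o_1)$ in $\M$. If the conclusion is $\bot$, the set implies $\bot$. Each
of these implications has at most $t+m$ premises, which we can conjoin one at a time. This gives a
$\Lambda$-refutation of $F$. \qed
\end{proof}
This completes the proof of Theorem~\ref{main}.

\subsection{Interpolants without Fixpoints}\label{nofix}

\begin{theorem}\label{nfcp}
Let $\T_0$ have a co-theory $\T_0^*$ with quantifier elimination. Then $\T_0^*$ has nfcp if and only if, in every
local extension of $\T_0$, every ground formula has w.r.t.\ every $E$ a Horn interpolant which is a universal
first-order sentence.
\end{theorem}
\begin{proof}
Let $k\ge1$ be the nfcp bound for the formulae $\chi_j$ of Section~\ref{suff}. Let $\psi$ be the conjunction, over
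all $j_1,\dots,j_k$, of
\[
\forall\bar y_1\dots\bar y_k\,\Bigl(\bigwedge\nolimits_i\gamma_{j_i}(\bar y_i)\rightarrow
\xi_{j_1\dots j_k}(\bar y_1,\dots,\bar y_k)\Bigr),
\]
where $\xi_{j_1\dots j_k}$ is quantifier-free and equivalent in $\T_0^*$ to
$\exists\bar x\bigwedge_i\chi_{j_i}(\bar x,\bar y_i)$. Condition (1) follows from (\ref{sound}). If $\psi$ holds
in $\A$, the set $F$ of Lemma~\ref{reduce} is $k$-consistent in a model of $\T_0^*$ extending the $\Pi_0$-reduct of
$\A$. So it has a solution, and the lemma gives (2).

Conversely, let $\psi=\forall\bar z\,\psi_0$ be an interpolant of $G_X$ in $\T_X$, with $t$ occurrences of extension
symbols. Let $F$ have no solution and at least two parameters. By (O1), $\A_F\models\neg\psi_0(\bar b)$ for some
$\bar b$. Take $F'$ from (O2). A solution $\bar a$ of $F'$ would give a model $\A_{F',\bar a}$ of $\T_X\cup\{G_X\}$
violating $\psi$. So $F'$ has no solution, and $\max(s,t)$ is an nfcp bound for $X$. \qed
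\end{proof}

Following \cite{BGR}, say that $\T$ has {\em general ground interpolation} if for ground $G\models_\T\theta$ there is
a ground $I$ with $G\models_\T I$ and $I\models_\T\theta$, whose extension symbols and $C$-constants occur in both $G$
and $\theta$.

\begin{corollary}
Let $\T_0$ have a co-theory with quantifier elimination and nfcp. A local extension $\T$ of $\T_0$ has ground general
uniform interpolants, in the sense of \cite{S25}, if and only if it has general ground interpolation.
\end{corollary}
\begin{proof}
Take $\psi=\forall\bar z\,\psi_0$ from Theorem~\ref{nfcp}, new constants $\bar d$, and an interpolant $I$ for
$G\models_\T\psi_0(\bar d)$. Then $I$ contains only retained symbols of $G$ besides $\Pi_0$, and $I\models_\T\psi$. So
$I$ entails every residue. For the converse, eliminate from $G$ the symbols which do not occur in $\theta$. \qed
\end{proof}

\section{Limitations}\label{limits}

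One might hope that Horn interpolants always exist once (H1) and (H2) are given up. This fails if either of the two
conditions on $\T_0^*$ is dropped. We begin with local checkability.

\begin{proposition}
There is an NIP theory with quantifier elimination whose extension by one free unary function does not have Horn
interpolants.
\end{proposition}
\begin{proof}
Let $\T_0$ say that $\sim$ is an equivalence relation and that, for each $n\ge1$, the unary predicate $S_n$ defines
its unique class of size $n$. This theory is stable and allows quantifier elimination. Let
$G=(e\sim c\wedge f(e)\not\approx e)$ and $E=\{e\}$. Suppose that $\psi$ is a Horn interpolant, and choose $n$ such
that $S_n$ does not occur in $\psi$.

Let $\A$ be the model with only finite classes, with $c\in S_n$ and $f$ the identity. By Lemma~\ref{unique}, $\psi$ is
false in $\A$. Obtain $\B$ by adding an infinite class, moving $c$ into it, and changing $f$ at one other element $e$
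of this class. Then $\B\models G$, so $\B\models\psi$. Map $S_n$ injectively into the new class, preserving $c$ and
avoiding $e$, and fix all other elements. This embeds $\A$ into $\B$ with respect to all symbols of $\psi$. Hence
$\A\models\psi$, a contradiction. \qed
\end{proof}

For relational theories we obtain a dichotomy which does not refer to (H1) or (H2).

\begin{theorem}\label{dichotomy}
Let $\T_0$ be a finitely axiomatized universal theory in a finite relational signature, with model completion $\T_0^*$.
Horn interpolants exist for all local extensions of $\T_0$, all $G$ and all $E$ if and only if $\T_0^*$ is NIP. In that
case they can be chosen hierarchical.
\end{theorem}
\begin{proof}
For the positive part it suffices to show that $\T_0^*$ has locally checkable types. Let $X$ be quantifier-free, and let
$\Delta$ consist of $X$ and all atoms in $\bar x$ and parameter variables. A $k$-consistent $\Delta$-assignment $p$ over
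$B\subseteq\M$ gives a truth value to each atom over $\bar x$ and $B$, and agrees with $\M$ on the atoms over $B$. The
members of $p|X$, and the instances of the axioms of $\T_0$ and of equality, each contain a bounded number of atoms. For
large $k$ they are therefore true under these values. So $p|X$ has a solution in a model of $\T_0$ extending the
substructure $B$. This model embeds into a model of $\T_0^*$, and by quantifier elimination $p|X$ has a solution in $\M$.

Now let $\T_0^*$ not be NIP. Take $\chi,\M,\bar a,(\bar b_i)$ from Fact~\ref{alt}, with $\chi$ quantifier-free. By
indiscernibility, an element occurring in the sequence either occurs in all $\bar b_i$ at the same position, in which
case we call it {\em common}, or occurs in only one $\bar b_i$. We may assume that the first coordinates $c_i$ of the
$\bar b_i$ are not common. Let $X=X_\chi$ as in the proof of Theorem~\ref{char}. Suppose that $\exists\bar P\,H$ is a Horn
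interpolant of $G_X$ in $\T_X$, with at most $w$ variables in each clause. Take $\Phi$ and $\W$ from Fact~\ref{hard}, with
variables $1,\dots,n$.

We define two models of $\T_X$; all function values not specified are equal to the first argument. The model $\A$ is based
on the substructure of $\M$ formed by the coordinates of $\bar b_2,\bar b_4,\dots,\bar b_{2n}$, which satisfies $\T_0$. The
model $\B$ is based on $\M$, with $\bar e=\bar a$ and $q(\bar a)\neq a_1$. For each clause of $\Phi$, with sign pattern $j$
and variables $i_1,i_2,i_3$, and each assignment $(\epsilon_1,\epsilon_2,\epsilon_3)$ satisfying it, put
\[
r_j^\A(\bar b_{2i_1},\bar b_{2i_2},\bar b_{2i_3})=c_{2i_2},\qquad
r_j^\B(\bar b_{2i_1+\epsilon_1},\bar b_{2i_2+\epsilon_2},\bar b_{2i_3+\epsilon_3})=c_{2i_2+\epsilon_2}.
\]
These values differ from the first arguments, as $i_1\neq i_2$. Since $\Phi$ is unsatisfiable, Lemma~\ref{unique} shows that
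$\exists\bar P\,H$ is false in $\A$. On the other hand $\B\models\T_X\cup\{G_X\}$, so some relations $P^\B$ satisfy $H$ in $\B$.

For $h\in\W$, let $\A_h$ consist of the common elements and the coordinates of the $\bar b_{2i}$ with $i\in\dom(h)$. It is closed
under the $r_j$, whose values are among their arguments. Let $\varphi_h\colon\A_h\rightarrow\B$ fix the common elements and send
$\bar b_{2i}$ to $\bar b_{2i+h(i)}$. By indiscernibility it is a $\Pi_0$-embedding. It commutes with the $r_j$, because $h$
falsifies no clause of $\Phi$ and the coordinates $c_i$ determine the indices.

For a tuple $\bar z$ from $\A$, let $I(\bar z)$ be the set of those $i$ for which $\bar z$ contains a non-common coordinate of
$\bar b_{2i}$. Define $P^\A(\bar z)$ to hold if $P^\B(\varphi_h(\bar z))$ holds for all $h\in\W$ with domain $I(\bar z)$. Consider
a clause of $H$ whose left-hand side is true in $\A$ at $\bar z$. Let $h\in\W$ have domain $I(\bar z_0)$, where $P_0(\bar z_0)$ is
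the conclusion; if the conclusion is $\bot$, let $h=\emptyset$. As $|I(\bar z)|\le w$, we can extend $h$ to some $g\in\W$ with
domain $I(\bar z)$. The left-hand side is then true in $\B$ at $\varphi_g(\bar z)$. So the conclusion is not $\bot$, and
$P_0^\B(\varphi_h(\bar z_0))$ holds. Thus the relations $P^\A$ satisfy $H$ in $\A$, a contradiction. \qed
\end{proof}
Pure equality and total orders fall on the positive side of Theorem~\ref{dichotomy}. Graphs and partial orders fall on the
negative side.

\begin{remark}
For arbitrary theories, (H2) cannot be deleted from Theorem~\ref{main}. Let $\T_0$ be the complete theory of
$(\mathbb N,+,\cdot)$, with a predicate for every formula. It allows quantifier elimination and is not NIP. Use one auxiliary
predicate $P$ on codes of finite sets of instances $\chi_j(\bar x,\bar b)$. Let $H$ state that $P$ contains the code of the empty
set, is closed under adding an instance whose guard $\gamma_j(\bar b)$ holds, and contains no code of a set without a solution.
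Reading $P(z)$ as ``$\bar g$ solves the set coded by $z$'' gives (H1), and Lemma~\ref{reduce} gives (2).
\end{remark}

\section{Conclusions}\label{concl}

Over the usual arithmetical and totally ordered base theories, any set of function symbols and constants can be eliminated from
a ground formula in any local extension, and the residues have a computable finite representation by Horn clauses. Among base
theories with a co-theory allowing quantifier elimination, such interpolants always exist in hierarchical form exactly when the
co-theory is NIP and has locally checkable types. Fixpoints can always be avoided exactly when it has nfcp.

Several questions remain. Our general construction gives no useful bound on the size of the interpolant, and the examples suggest
that direct constructions for particular base theories will be much smaller. We have treated local extensions, but not
$\Psi$-local extensions for arbitrary closure operators $\Psi$. Finally, we do not know whether (H1) can be deleted from
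Theorem~\ref{main}.

\end{document}
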